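# A short proof of the stability of the Maxwellian in a large periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Kim proved that the Maxwellian of the cutoff Boltzmann equation on the torus, with an arbitrarily large $C^3$ potential, is exponentially stable in a weighted $L^\infty$ norm. We give a short, self-contained proof. One weak compactness argument gives linear decay directly in $L^\infty$. It needs no prior $L^2$ decay theorem, spectral gap, averaging lemma, pointwise kernel bound or transversality theorem. The proof covers $C^2$ potentials. It also upgrades Kim's stability theorem for data with nonzero conserved quantities to exponential convergence.

## 1. The theorem

Let $d\ge2$, $\Omega=\mathbb T^d\times\mathbb R^d$ and $\Phi\in C^2(\mathbb T^d)$. We consider
$$
\partial_tF+\mathcal TF=Q(F,F),\qquad \mathcal T=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v, \tag{1}
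$$
$$
Q(F,G)(v)=\iint B\,\{F(u')G(v')-F(u)G(v)\}\,d\omega\,du .
$$
Here $\omega\in\mathbb S^{d-1}$, $u'=u+((v-u)\cdot\omega)\omega$ and $v'=v-((v-u)\cdot\omega)\omega$. With $\theta$ the angle between $v-u$ and $\omega$, the kernel is
$$
B=|v-u|^\gamma q(\cos\theta),\qquad 0\le\gamma\le1,\qquad q\ge0,\qquad 0<\int q(\cos\theta)\,d\omega<\infty .
$$
Since $u',v'$ are even in $\omega$, we may take $q$ even. Put
$$
H=\tfrac12|v|^2+\Phi(x),\qquad M=e^{-H},\qquad m=\sqrt M,\qquad F=M+mf,
$$
$$
w=(1+H-\min\Phi)^{\beta/2},\qquad \|f\|=\sup_\Omega w|f| .
$$
Then $w\asymp\langle v\rangle^\beta$, where $\langle v\rangle=(1+|v|^2)^{1/2}$. For $\beta>d/2$, the $L^2(\Omega)$ norm satisfies $\|f\|_2\le C\|f\|$.

The conserved quantities correspond to the finite-dimensional space
$$
\mathcal N=\{a+b\cdot v+cH:\ a,c\in\mathbb R,\ b\in\mathbb R^d,\ b\cdot\nabla\Phi\equiv0\}.
$$
Let $\Pi$ be the $L^2$-orthogonal projection onto $m\mathcal N$. It is bounded for $\|\cdot\|$. The condition $\Pi f=0$ says that $F$ and $M$ have the same mass, the same energy, and the same momentum in every direction along which $\Phi$ is constant.

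A *solution* is a mild solution, in the sense of (3) below, with $\|f(t)\|$ bounded on bounded time intervals.

**Theorem.** *Let $\beta>d/2$. There are $\delta,\lambda,C>0$ with the following property. If $\|f_0\|\le\delta$ and $F_0=M+mf_0\ge0$, then (1) has a unique global solution with datum $F_0$. It satisfies $F\ge0$ and $\Pi f(t)=\Pi f_0$. Moreover, there is a stationary Maxwellian $M+mf_\infty=Me^\psi$, $\psi\in\mathcal N$, such that*
$$
\|f_\infty\|\le C\|\Pi f_0\|,\qquad \|f(t)-f_\infty\|\le Ce^{-\lambda t}\|f_0\|\quad(t\ge0).
$$

If $\Pi f_0=0$, then $f_\infty=0$, and we obtain Kim's main theorem [7, Theorem 1]. The integer $n$ there is the dimension of $\{b:b\cdot\nabla\Phi\equiv0\}$, as defined in [7, §1.1]. For general data we get $\sup_t\|f(t)\|\le C\|f_0\|$, which implies [7, Theorem 2] without its entropy hypothesis.

### Previous work

Kim treats $d\ge3$, $0<\gamma\le1$ and $\Phi\in C^3$ by Guo's $L^2$–$L^\infty$ method [4]. That proof has three main parts:

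1. Exponential decay in $L^2$, from the spectral gap of the linearized collision operator and a velocity averaging lemma.
2. A partition of time and phase space that isolates the zeros of $\det\partial_vX$ along characteristics. This rests on Asano's almost transversality theorem [1].
3. A case-by-case $L^2$–$L^\infty$ estimate on that partition, using Grad's pointwise kernel bound.

Existence, uniqueness and positivity are taken from [4]. Data with $\Pi f_0\ne0$ need a separate entropy argument.

Wang and Wang [12] extend the result in $d=3$ to data that are large in $L^\infty$ and small in $L^2$, using Kim's theorem and partition lemma. J.-i. Kim and Lee [8] treat diffuse reflection boundaries. They estimate the hydrodynamic part directly in part 1, and keep parts 2 and 3. Both papers assume $\Phi\in C^3$ and $q\le C|\cos\theta|$. Constructive $L^2$ decay for linear models with confining potentials is proved in [2], which concerns the analogue of part 1. I know of no earlier proof of Kim's theorem that avoids this scheme.

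### What is new

We prove directly that solutions of the linearized equation with $\Pi f=0$ satisfy, for some $T$ and $A$,
$$
\|f(T)\|^2\le\tfrac12\|f(0)\|^2+A\big(\|f(0)\|_2^2-\|f(T)\|_2^2\big). \tag{2}
$$
Hence $\|f\|^2+A\|f\|_2^2$ decays geometrically.

The proof of (2) is by contradiction, with the sequence normalized in $L^\infty$ instead of $L^2$. This choice is the simplification. Small dissipation now only has to give *weak* convergence to zero, which needs neither coercivity nor averaging. Two collisions then turn weak convergence into uniform convergence. That step is qualitative and needs only $\det\partial_vX\ne0$ almost everywhere, which follows from a Wronskian identity. As in [7], the constants are not explicit.

Several ideas are borrowed. Iterating Duhamel's formula is due to Vidav [11]. Arguing by contradiction through the macroscopic equations follows Guo [3] and Kim [7]; see [6] for the observability viewpoint. Isolation of conjugate points is classical in Morse theory [10]. Combining a strong and a weak norm is familiar from Harris's theorem [5]. For $L^p$ compactness of the gain term under weak cutoff, see [9]. No result from these works is assumed below.

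## 2. Elementary estimates

Let $Z_t=(X_t,V_t)$ be the flow of $\dot X=V$, $\dot V=-\nabla\Phi(X)$. It is $C^1$ and preserves Lebesgue measure, $w$, $M$ and every element of $\mathcal N$. Equation (1) reads
$$
(\partial_t+\mathcal T+\nu)f=Kf+\Gamma(f,f),
$$
where, suppressing $x$,
$$
\begin{aligned}
\nu&=\iint B\,M(u)\,d\omega\,du\asymp\langle v\rangle^\gamma,\\
Kf&=\iint B\,m(u)\{m(u')f(v')+m(v')f(u')-m(v)f(u)\}\,d\omega\,du,\\
\Gamma(f,g)&=\iint B\,m(u)\{f(u')g(v')-f(u)g(v)\}\,d\omega\,du .
\end{aligned}
$$
Let $\nu_0=\inf\nu>0$, and define
$$
E_t=\exp\Big(-\int_0^t\nu\circ Z_{-s}\,ds\Big),\qquad S(t)f_0=E_t\,f_0\circ Z_{-t},\qquad Ig(t)=\int_0^tS(s)g(t-s)\,ds .
$$
The mild form of the equation is
$$
f=Sf_0+I\big(Kf+\Gamma(f,f)\big). \tag{3}
$$
Equivalently, $f$ is absolutely continuous along each characteristic and satisfies the equation there.

We work with everywhere defined Borel functions. All the operators respect equality almost everywhere (see the proof of Lemma 1(c)), so the estimates and the uniqueness also hold for $L^\infty$ classes.

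Clearly $\|S(t)f_0\|\le e^{-\nu_0t}\|f_0\|$. Also $\int_0^t\alpha(s)e^{-\int_0^s\alpha}\,ds\le1$ for any $\alpha\ge0$. Taking $\alpha(s)=\nu\circ Z_{-s}+\kappa$ gives, for every $\kappa\ge-\nu_0$,
$$
w|g(s)|\le(\nu+\kappa)e^{\kappa s}\ \text{ for } s\le t\quad\Longrightarrow\quad\|Ig(t)\|\le e^{\kappa t}. \tag{4}
$$

Lemmas 1 and 2 hold for every $\beta\ge0$, with constants depending on $\beta$.

**Lemma 1.**

(a) $w|\Gamma(f,g)|\le C_0\,\nu\,\|f\|\,\|g\|$.

(b) $w|Kf|\le\varepsilon(v)\,\nu\,\|f\|$, *where $\varepsilon$ is bounded and tends to $0$ as $|v|\to\infty$.*

(c) $Kf(x,v)=e^{-\Phi(x)}\int k(v,p)f(x,p)\,dp$, *where $v\mapsto k(v,\cdot)$ is continuous into $L^1(\mathbb R^d)$.*

*Proof.* (a) Conservation of energy gives $\langle v\rangle\le\langle u'\rangle\langle v'\rangle$, and $\iint B\,m(u)\le C\nu$.

(b) By the same inequality, the three integrands of $wKf$ are bounded by
$$
C\|f\|\,B\,e^{-|u|^2/4}\langle p\rangle^\beta e^{-|p|^2/4}\le C\|f\|\,B\,e^{-|u|^2/8}e^{-|p-u|^2/16},\qquad p=u',\,v',\,v .
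$$
In each case $|p-u|\ge|v-u||\sin\theta\cos\theta|$. Since $|v-u|\le\langle v\rangle\langle u\rangle$, we may take
$$
\varepsilon(v)=C\int_{\mathbb R^d}\int_0^\pi\langle u\rangle^\gamma e^{-|u|^2/8}\,e^{-|v-u|^2\sin^2\theta\cos^2\theta/16}\,q(\cos\theta)\sin^{d-2}\theta\,d\theta\,du .
$$
This is bounded and tends to zero by dominated convergence.

(c) Substitute $\xi=v-u$. Each term of $e^\Phi Kf$ becomes
$$
\iint\rho_v(\xi,\omega)\,f\big(x,v-P(\xi,\omega)\big)\,d\omega\,d\xi,\qquad P=(\xi\cdot\omega)\omega,\quad \xi-(\xi\cdot\omega)\omega,\quad\text{or}\quad\xi .
$$
By dominated convergence, $v\mapsto\rho_v$ is continuous into $L^1(d\omega\,d\xi)$.

The image of $e^{-|\xi|^2}d\omega\,d\xi$ under $P$ is rotation invariant. Its radial marginal is absolutely continuous, because $P$ is homogeneous of degree one in $\xi$ and nonzero almost everywhere. So preimages of null sets under $P$ are null, and push-forward by $P$ maps $L^1(d\omega\,d\xi)$ contractively into $L^1(\mathbb R^d)$. Continuity of translations in $L^1$ finishes the proof. ∎

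By (b), we can fix $\kappa\ge0$ with $\varepsilon\nu\le(\nu+\kappa)/4$. On an interval $[0,\tau]$, let $N(f)=\sup_te^{-\kappa t}\|f(t)\|$. Then (4) gives
$$
N(IKf)\le\tfrac14N(f),\qquad N(I\Gamma(f,g)),\ N(I\Gamma(g,f))\le C_0N(f)\sup_t\|g(t)\|. \tag{5}
$$
Thus the linear equation $f=Sf_0+IKf$ has the unique solution $Uf_0=\sum_{j\ge0}(IK)^jSf_0$. The operators $U(t)$ form a semigroup, and $\|U(t)f_0\|\le2e^{\kappa t}\|f_0\|$.

**Lemma 2.** *Let $\tau>0$.*

(a) *If $F_0\ge0$ and $16C_0e^{\kappa\tau}\|f_0\|\le1$, then (3) has a solution on $[0,\tau]$ with $F\ge0$ and $N(f)\le2\|f_0\|$.*

(b) *Let $f,g$ be solutions on $[0,\tau]$ with $\rho:=\sup_t\|f\|+\sup_t\|g\|\le1/(4C_0)$. Then $r=f-g$ satisfies*
$$
N(r)\le2\|r(0)\|,\qquad N\big(r-Ur(0)\big)\le4C_0\rho\,\|r(0)\| .
$$

*Proof.* (a) Put $\tilde f=\max(f,-m)$, so that $M+m\tilde f=F^+:=\max(F,0)$. This truncation is pointwise $1$-Lipschitz and fixes $0$. By (5), the map
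$$
f\mapsto Sf_0+I\big(K\tilde f+\Gamma(\tilde f,\tilde f)\big)
$$
is $\frac12$-Lipschitz on the ball $N(f)\le2\|f_0\|$. It sends $0$ to $Sf_0$, so it preserves that ball and has a fixed point. Along each characteristic, the fixed point satisfies
$$
\frac{dF}{dt}=Q(F^+,F^+)+\nu(F^+-F).
$$
Where $F<0$, the loss term vanishes and the right side is nonnegative. Hence $F$ stays nonnegative, $\tilde f=f$, and (3) holds.

(b) We have $r=Sr(0)+IKr+I(\Gamma(f,r)+\Gamma(r,g))$. By (5), $N(r)\le\|r(0)\|+\frac12N(r)$, which is the first bound. The second follows from $r-Ur(0)=(1-IK)^{-1}I(\Gamma(f,r)+\Gamma(r,g))$. ∎

From now on $\beta>d/2$, unless stated otherwise. Write $h=f/m$ and $[h]=h(u')+h(v')-h(u)-h(v)$. Then
$$
(K-\nu)f=m(v)\iint B\,M(u)\,[h]\,d\omega\,du . \tag{6}
$$
Define the dissipation
$$
D(f)=\frac12\int B\,M(u)M(v)\,[h]^2\,d\omega\,du\,dv\,dx\in[0,\infty].
$$

**Lemma 3.** *Linear and nonlinear solutions conserve $\Pi f$. Linear solutions satisfy*
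$$
\|f(T)\|_2^2+\int_0^TD(f)\,dt\le\|f(0)\|_2^2 . \tag{7}
$$

*Proof.* The measure $B\,d\omega\,du\,dv$ is invariant under $u\leftrightarrow v$ and under $(u,v)\leftrightarrow(u',v')$. For $\psi\in\mathcal N$ we have $[\psi]=0$. So the usual symmetrization shows that $(K-\nu)f$ and $\Gamma(f,f)$ integrate to zero against $m\psi$. Differentiating $m\psi f$ along characteristics and integrating over $\Omega$ gives the conservation law.

Suppose first that $f_0$ has compact support. Then $Uf_0$ decays faster than any power of $|v|$, since (5) holds for every $\beta$. Differentiate $f^2$ along characteristics, integrate, and symmetrize (6). All integrals converge absolutely, and we get (7) with equality.

In general, $f_0\mathbf 1_{|v|\le R}\to f_0$ uniformly. The corresponding solutions converge uniformly on $[0,T]\times\Omega$, by the bound on $U$ with $\beta=0$. Fatou's lemma gives (7). ∎

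## 3. Two collisions turn weak convergence into uniform convergence

**Lemma 4.** *For every $(x,v)$, the zeros of $s\mapsto\det\partial_vX_s(x,v)$ are isolated.*

*Proof.* The matrix $J(s)=\partial_vX_s$ solves $J''=-\nabla^2\Phi(X_s)J$, with $J(0)=0$ and $J'(0)=\mathrm{Id}$. The Hessian is symmetric, so $J^{\mathsf T}J'-J'^{\mathsf T}J$ is constant, hence zero.

Suppose $J(s_j)\xi_j=0$, where $s_j\to s$, $s_j\ne s$, and the unit vectors $\xi_j$ tend to $\xi$. Then $J(s)\xi=0$ and
$$
J(s_j)\xi\cdot J'(s_j)\xi_j=J'(s_j)\xi\cdot J(s_j)\xi_j=0 .
$$
Dividing by $s_j-s$ and passing to the limit gives $|J'(s)\xi|^2=0$. By uniqueness for the linear ODE, $J\xi\equiv0$. This contradicts $J'(0)\xi=\xi$. ∎

**Lemma 5.** *Let $g_n$ be uniformly bounded on $[0,T]\times\Omega$ and tend to $0$ weak-$*$ in $L^\infty$. Then $KIKg_n\to0$ uniformly on compact subsets of $[0,T]\times\Omega$.*

*Proof.* It suffices to show that, whenever $(t_n,x_n,v_n)\to(t,x,v)$,
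$$
\int k(v_n,u)\,(IKg_n)(t_n,x_n,u)\,du\to0 .
$$
The functions $IKg_n$ are uniformly bounded, by (5) with $\beta=0$. Also $k(v_n,\cdot)\to k(v,\cdot)$ in $L^1$. By density, we may therefore replace $k(v_n,\cdot)$ by a fixed $\chi\in C_c(\mathbb R^d)$. The integral becomes
$$
\int_0^{t_n}\!\!\int\chi(u)\,G_n(s,u)\,du\,ds,\qquad G_n(s,u)=E_s(x_n,u)\,(Kg_n)\big(t_n-s,Z_{-s}(x_n,u)\big).
$$
The $G_n$ are uniformly bounded for bounded $u$. In particular, the times between $t$ and $t_n$ contribute $o(1)$.

By Lemma 4 and Fubini's theorem, the open set
$$
O=\{(s,u):\ 0<s<t,\ \det\partial_uX_{-s}(x,u)\ne0\}
$$
has full measure in $(0,t)\times\mathbb R^d$. Apply the inverse function theorem with $(t,x)$ as parameters. Each point of $O$ has a neighbourhood $W\Subset O$ on which, for large $n$,
$$
\Psi_n(s,u)=\big(t_n-s,\ X_{-s}(x_n,u)\big)
$$
is a diffeomorphism, with Jacobian bounded away from zero and inverse depending continuously on $(t_n,x_n)$. By $L^1$ approximation and a partition of unity, it suffices to prove $\iint\zeta G_n\to0$ for $\zeta\in C_c(W)$.

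Change variables to $(\sigma,y)=\Psi_n(s,u)$ and use Lemma 1(c):
$$
\iint\zeta G_n\,du\,ds=\int_{[0,T]\times\Omega}\ell_n\,g_n,\qquad
\ell_n(\sigma,y,p)=\frac{\zeta(s,u)\,E_s(x_n,u)\,e^{-\Phi(y)}}{|\det\partial_uX_{-s}(x_n,u)|}\;k\big(V_{-s}(x_n,u),p\big),
$$
with $\ell_n=0$ for $(\sigma,y)\notin\Psi_n(W)$. For each $(\sigma,y)$, the functions $\ell_n(\sigma,y,\cdot)$ converge in $L^1(dp)$, with uniformly bounded norms. So $\ell_n$ converges strongly in $L^1([0,T]\times\Omega)$. Since $g_n\to0$ weak-$*$, the integral tends to zero. ∎

## 4. Linear decay

**Lemma 6.** *Let $f_n$ be linear solutions with $\|f_n(0)\|\le1$, $\Pi f_n=0$ and $\int_0^TD(f_n)\,dt\to0$. Then $f_n\to0$ weak-$*$ in $L^\infty((0,T)\times\Omega)$.*

*Proof.* We have $|f_n|\le C/w\in L^2$. Let $f$ be a weak-$*$ limit of a subsequence. It is also a weak $L^2$ limit, and $\Pi f=0$. We must show that $f=0$.

The functional $\int_0^TD$ is convex, and it is lower semicontinuous on $L^2$ by Fatou's lemma. So it is weakly lower semicontinuous, and $\int_0^TD(f)=0$. By the classical description of collision invariants (proved in the Appendix),
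$$
h=f/m=a(t,x)+b(t,x)\cdot v+c(t,x)H,
$$
with bounded coefficients.

By Lemma 1(c), the linear equation passes to the limit in distributions. By (6), its collision term vanishes. Since $\mathcal Tm=\mathcal TH=0$,
$$
0=(\partial_t+\mathcal T)h=(\partial_ta-b\cdot\nabla\Phi)+(\partial_tb+\nabla a)\cdot v+\sum_{i,j}v_iv_j\,\partial_ib_j+(\partial_tc+v\cdot\nabla c)H .
$$
We compare powers of $v$, from the highest down.

- Degree 3 gives $\nabla c=0$.
- Degree 2 gives $\partial_ib_j+\partial_jb_i+\delta_{ij}\partial_tc=0$. Averaging over $\mathbb T^d$ gives $\partial_tc=0$. Then $\operatorname{div}b=0$ and $\Delta b=-\nabla\operatorname{div}b=0$, so $b=b(t)$.
- Degree 1 gives $\partial_tb+\nabla a=0$. Averaging gives $\partial_tb=0$, and then $\nabla a=0$.
- Degree 0 gives $\partial_ta=b\cdot\nabla\Phi$. Averaging gives $\partial_ta=0$, and then $b\cdot\nabla\Phi\equiv0$.

Thus $h\in\mathcal N$, and $f=\Pi f=0$. ∎

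**Proposition 7.** *There is $\tau>0$ such that $\|U(\tau)f_0\|\le\frac14\|f_0\|$ whenever $\Pi f_0=0$.*

*Proof.* A linear solution satisfies
$$
f=Sf_0+IKSf_0+I(KIKf). \tag{8}
$$
Since $w|KS(t)f_0|\le C\nu e^{-\nu_0t}\|f_0\|$, we can apply (4) with $-\nu_0/2$ in place of $\kappa$. It shows that the sum of the first two terms in (8) has norm at most $Ce^{-\nu_0t/2}\|f_0\|$. Fix $T$ with $Ce^{-\nu_0T/2}\le\frac12$.

We claim that (2) holds for some $A>0$. If not, there are linear solutions $f_n$ with $\Pi f_n=0$, $\|f_n(0)\|=1$ and, by (7),
$$
\|f_n(T)\|^2>\tfrac12+n\int_0^TD(f_n)\,dt . \tag{9}
$$
The left side is bounded, so Lemma 6 gives $f_n\to0$ weak-$*$. By Lemma 5, $KIKf_n\to0$ uniformly for bounded $v$. For large $v$ we use $w|KIKf_n|\le C\varepsilon(v)\nu$, from Lemma 1(b) and (5). Together these give
$$
\sup_{[0,T]\times\Omega}\ \frac w\nu\,|KIKf_n|\to0 .
$$
By (4) with $0$ in place of $\kappa$, the last term of (8) tends to zero in norm. Hence $\limsup\|f_n(T)\|\le\frac12$, which contradicts (9). This proves (2).

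Let $\mathcal E(f)=\|f\|^2+A\|f\|_2^2$. Since $\beta>d/2$, we have $\|f\|^2\le\mathcal E(f)\le C_1\|f\|^2$. For $\Pi f_0=0$, (2) gives
$$
\mathcal E(U(T)f_0)\le\mathcal E(f_0)-\tfrac12\|f_0\|^2\le\Big(1-\frac1{2C_1}\Big)\mathcal E(f_0).
$$
Since $\Pi$ is conserved, we can iterate. Take $\tau$ to be a large multiple of $T$. ∎

## 5. Proof of the theorem

**The limit state.** If $\Pi f_0=0$, take $f_\infty=0$. In general, for $\psi\in\mathcal N$, the Maxwellian $Me^\psi$ is constant along the flow and satisfies $Q(Me^\psi,Me^\psi)=0$. Thus $g_\psi=m(e^\psi-1)$ is a stationary solution for small $\psi$.

Because $m$ is Gaussian in $v$, the map $\psi\mapsto g_\psi$ is $C^1$ near $0$ for $\|\cdot\|$. Its derivative at $0$ is $\psi\mapsto m\psi$. Apply the inverse function theorem to the finite-dimensional map $\psi\mapsto\Pi g_\psi$. We obtain $f_\infty=g_\psi$ with $\Pi f_\infty=\Pi f_0$ and $\|f_\infty\|\le C\|\Pi f_0\|$.

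**Existence and decay.** Take $\tau$ from Proposition 7, and put
$$
R=\|f_\infty\|+\|f_0-f_\infty\|\le C\|f_0\| .
$$
Choose $\delta$ so small that $48C_0e^{2\kappa\tau}R\le1$. Suppose that a solution with $F\ge0$ exists up to time $j\tau$, and that $r_j=f(j\tau)-f_\infty$ satisfies $\|r_j\|\le2^{-j}\|r_0\|$. This holds for $j=0$.

Then $\|f(j\tau)\|\le R$, so Lemma 2(a) continues the solution to time $(j+1)\tau$, with $F\ge0$. Lemma 2(b) applies on this interval with $g=f_\infty$ and $\rho\le3e^{\kappa\tau}R$. Since $\Pi r_j=0$ by Lemma 3,
$$
\|r_{j+1}\|\le\|U(\tau)r_j\|+12C_0e^{2\kappa\tau}R\,\|r_j\|\le\tfrac12\|r_j\| .
$$
This closes the induction. Lemma 2(b) also gives $\|f(t)-f_\infty\|\le2e^{\kappa\tau}\|r_j\|$ for $j\tau\le t\le(j+1)\tau$. The decay estimate follows, with $\lambda=(\log2)/\tau$.

**Uniqueness.** Among small solutions this is Lemma 2(b). Let $g$ be any solution with the same datum, and suppose that $t_0=\sup\{t:f=g\text{ on }[0,t]\}$ is finite.

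Since $\beta\ge\gamma$, Lemma 1 shows that $f$ and $g$ have uniformly bounded derivatives along characteristics on $[0,t_0+1]$. So they agree at $t_0$, and $\sup_\Omega|f(t)-g(t)|=O(t-t_0)$. For a short time after $t_0$, both are therefore at most $C\delta$ in the unweighted supremum norm. If $\delta$ is small, Lemma 2(b) with $\beta=0$ gives $f=g$ there. This contradicts the definition of $t_0$. ∎

## Appendix: collision invariants

We used the classical fact that *a locally bounded function $h(v)$ with $B\,[h]=0$ almost everywhere equals $a+b\cdot v+c|v|^2$ almost everywhere*. We include a proof because $q$ may vanish on a set of positive measure.

The hypothesis is linear and translation invariant, and the conclusion describes a finite-dimensional space. So we may mollify and assume that $h$ is smooth. Then $[h]=0$ whenever $\cos\theta\in(0,1)$ lies in the essential support of $q$. Choose such a $\theta$ with $\theta/\pi$ irrational.

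Fix $u+v$ and $|v-u|$, and view $h(u)+h(v)$ as a function of the unit vector $(v-u)/|v-u|$. A collision rotates this vector through the angle $\pi-2\theta$, in any prescribed plane containing it. By irrationality, the function is constant on each great circle, hence on the sphere.

Differentiating along the sphere gives $\nabla h(v)-\nabla h(u)=\alpha(u,v)(v-u)$ for a scalar $\alpha(u,v)$. Summing this identity around a nondegenerate triangle shows that $\alpha$ takes the same value on its three sides. So $\alpha$ is constant, and $\nabla h(v)=b+\alpha v$. ∎

## References

1. K. Asano, *Almost transversality theorem in the classical dynamical system*, J. Math. Kyoto Univ. 34 (1994).
2. K. Carrapatoso, J. Dolbeault, F. Hérau, S. Mischler, C. Mouhot and C. Schmeiser, *Special macroscopic modes and hypocoercivity*, arXiv:2105.04855.
3. Y. Guo, *The Vlasov–Poisson–Boltzmann system near Maxwellians*, Comm. Pure Appl. Math. 55 (2002).
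4. Y. Guo, *Decay and continuity of the Boltzmann equation in bounded domains*, Arch. Ration. Mech. Anal. 197 (2010).
5. M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkhäuser, 2011.
6. D. Han-Kwan and M. Léautaud, *Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium*, arXiv:1401.8227.
7. C. Kim, *Boltzmann equation with a large potential in a periodic box*, Comm. Partial Differential Equations 39 (2014); arXiv:1102.4002. Numbering refers to the arXiv version.
8. J.-i. Kim and D. Lee, *On the large amplitude solution of the Boltzmann equation with large external potential and boundary effects*, arXiv:2409.16814.
9. C. D. Levermore and W. Sun, *Compactness of the gain parts of the linearized Boltzmann operator with weakly cutoff kernels*, Kinet. Relat. Models 3 (2010).
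10. J. Milnor, *Morse Theory*, Princeton University Press, 1963.
11. I. Vidav, *Spectra of perturbed semigroups with applications to transport theory*, J. Math. Anal. Appl. 30 (1970).
12. G. Wang and Y. Wang, *Global stability of Boltzmann equation with large external potential for a class of large oscillation data*, arXiv:1811.06153.
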